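\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gequ}{\geqslant}
\newcommand{\lequ}{\leqslant}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Galois groups of Gromov-Witten problems]
{Galois groups of Gromov-Witten problems on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a rational homogeneous space of Picard number one and
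dimension at least three, for instance an ordinary, symplectic, or
orthogonal Grassmannian. We prove that, in large degree, the problem of
finding the rational curves on $X$ through general points has the full
symmetric group as its Galois group. The same holds when a small
proportion of the points are replaced by general translates of Schubert
varieties. The proof rests on a rigidity theorem for isotropic curves in
the projectivized cotangent bundle of $X$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The genus zero Gromov-Witten invariants of a homogeneous space $X=G/P$
count the rational curves of a given degree which meet general translates
of given subvarieties. When the translates move around a loop, the curves
are permuted. We show that if the degree is large and most of the
subvarieties are points, then every permutation occurs. More precisely,
suppose that $X$ has Picard number one and dimension at least three.
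There is a constant $\varepsilon>0$, depending only on $X$, such that any
such problem of expected dimension zero, for curves of degree $d$ and with
at most $\varepsilon d-1$ conditions other than points, has solutions and
has full symmetric Galois group (Theorem \ref{thm:main}). The other
conditions may be arbitrary normal subvarieties of codimension at least
two.

Galois groups of enumerative problems were studied by Jordan and, in
modern form, by Harris \cite{H}; see \cite{SY} for a survey. They have
been determined, at least up to index two, for several infinite families,
such as Schubert problems of lines \cite{BMS} and linear spaces on
complete intersections \cite{HK}. Examples of Derksen and Vakil \cite{V}
show that a problem on a Grassmannian can have a much smaller group than
the symmetric one. For rational curves, the number of solutions can be
computed from the associativity of quantum cohomology \cite{KM,FP}, but
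this gives no direct information about monodromy. The ramification of the
evaluation map is understood on surfaces, where it comes from cuspidal
curves \cite{Kw,KLSW}. In higher dimension it comes from curves with
unbalanced normal bundle, and on Grassmannians even the normal bundle of a
general rational curve is a delicate matter \cite{CLV}. We know of no
earlier determination of these Galois groups for curves of unbounded
degree on a Grassmannian $G(k,l)$ with $2\lequ k\lequ l-2$.

Our strategy is to prove that every nontrivial local monodromy is a
transposition. A ramified solution lifts to an isotropic curve in the
contact manifold $\bP(T^*X)$, and the conormal vector of the branch
divisor records one point of the lift over each of the given points of
$X$. We show that the lift cannot move when slightly fewer points are held
fixed (Theorem \ref{thm:rigid}). If it could, it would sweep out a variety
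whose image under the moment map has bounded degree, and this would force
the original curve into a hypersurface of bounded degree. Rigidity implies
that only one solution ramifies at a time, and that it ramifies simply. By
symplectic duality it also supplies enough deformations of the lift to
exclude ramification along reducible curves.

Several ingredients are classical. The use of conormal vectors and of one
extra general point follows Terracini's lemma and the trisecant lemma, as
in the work of Chiantini and Ciliberto \cite{CC}. The degree bound is an
application of adjunction theory, close in spirit to the study of
varieties covered by curves through many points \cite{PT} and to the use
of Fujita invariants in \cite{LT}. We do not compute $\varepsilon$, and our
method does not treat small degrees or problems in which few conditions
are points. Some restriction is necessary, as the examples in Section
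\ref{sec:examples} show.

Section \ref{sec:X} collects facts about rational curves on $X$. Isotropic
curves are studied in Section \ref{sec:iso}, and Galois groups in Section
\ref{sec:galois}. We work over $\C$.

\section{The homogeneous space $G/P$}
\label{sec:X}

\subsection{Preliminaries}
Let $G$ be a simple, simply connected algebraic group with Lie algebra
$\g$, let $P$ be a maximal parabolic subgroup, and set $X=G/P$. We assume
that $n=\dim X\gequ 3$. Degrees are measured by the ample generator
$\cO(1)$ of the Picard group, and we write $K_X=\cO(-\kappa)$. The space
$\Mor_d$ of morphisms $f\colon\bP^1\to X$ of degree $d$ is smooth and
irreducible. So is the stack $\ov{M}_{0,s}(X,d)$ of stable maps, which is
proper of dimension $\kappa d+n-3+s$ \cite{FP,KP,T}. Set
\[
\nu=\nu(d)=\frac{\kappa d}{n-1}.
\]
If $f$ is an immersion, then it is birational onto its image, and its
normal bundle $N_f$ has rank $n-1$ and degree $(n-1)\nu-2$. By the
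{\em degrees\/} of a vector bundle on $\bP^1$ we mean the degrees of its
line bundle summands.

Call a locally closed subset of $\Mor_d$ {\em large\/} if it is
irreducible, stable under $G\times PGL_2$, and of codimension at most one.
The next proposition is proved by the Grauert-M\"ulich method (compare
\cite{PRT}). It uses the fact that $T_X$ is slope stable \cite{AB}.

\begin{prop}
\label{prop:gm}
If $f$ is a general member of a large subset of $\Mor_d$, then every
degree of $f^*T_X$ differs from $(n-1)\nu/n$ by at most $2n$.
\end{prop}

\begin{proof}
We may assume that the large set $T$ is smooth and that the splitting type
of $f^*T_X$ is constant on it. It suffices to show that consecutive
degrees differ by at most $2$. Suppose that there is a gap of at least
$3$, and let $F_f\subset f^*T_X$ be the sum of the summands above it.

Let $M$ be the kernel of the evaluation map $T_fT\otimes\cO\to f^*T_X$,
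which is surjective because $T$ is $G$-stable. The kernel of
$H^0(f^*T_X)\otimes\cO\to f^*T_X$ is a sum of copies of $\cO(-1)$, and $M$
is the kernel of a map from this sum to $\cO$. Hence the degrees of $M$
are at least $-2$. The fiber $M_z$ is the tangent space to the set of maps
in $T$ which send $z$ to $x=f(z)$. Differentiating the subspace
$(F_f)_z\subset T_xX$ along this set gives a bundle map
$M\to F_f^*\otimes(f^*T_X/F_f)$, which vanishes since the degrees of the
target are at most $-3$. The set in question is irreducible, as $P$ is
connected. Therefore $(F_f)_z$ depends only on $x$ and $z$, and by the
action of $PGL_2$ only on $x$. Thus $F_f=f^*F$ for a homogeneous subbundle
$F\subset T_X$. Since $X$ has Picard number one, $F$ destabilizes $T_X$, a
contradiction.
\end{proof}

We will often use the following consequence. At a map $f$ for which the
degrees of $f^*T_X$ are at least $k-1$, restriction to a subscheme of
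$\bP^1$ of length $k$ is a smooth morphism. In particular, for large $d$,
a general curve through a point $x$ has a general tangent direction at
$x$.

\subsection{Covectors and residues}
We write $K$ for the canonical bundle of $\bP^1$.

\begin{prop}
\label{prop:res}
Let $f\colon\bP^1\to X$ be a morphism, let $u_1,\dots,u_s\in\bP^1$ be
distinct, and let $g_i\in T^*_{f(u_i)}X$. The following are equivalent.

{\em (i)} For every first order deformation of $(f,u_1,\dots,u_s)$, the
velocities $w_i$ of the points $f(u_i)$ satisfy
$\sum\langle g_i,w_i\rangle=0$.

{\em (ii)} The $g_i$ are the residues of a form
$\xi\in H^0(f^*\Omega_X\otimes K(\sum u_i))$ with
$\langle\xi,df\rangle=0$.

\noindent
The form $\xi$ is unique.
\end{prop}

\begin{proof}
Condition (i) says that $\sum\langle g_i,v(u_i)\rangle=0$ for all
$v\in H^0(f^*T_X)$, and that $\langle g_i,f'(u_i)\rangle=0$ for all $i$.
By Serre duality, the first requirement means that the $g_i$ are the
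residues of a form $\xi$, which is unique as $H^1(f^*T_X)=0$. The second
means that the quadratic differential $\langle\xi,df\rangle$ has no poles,
that is, it vanishes.
\end{proof}

The same proof applies to families of pointed maps, and in particular over
the dual numbers.

\section{The contact manifold $\bP(T^*X)$}
\label{sec:iso}

\subsection{Preliminaries}
Let $\rho\colon\X\to X$ be the bundle of lines in $T^*X$, and let $L$ be
the dual of the tautological line bundle. The action of $G$ embeds each
cotangent space of $X$ in $\g^*$. This defines the moment map
$\mu\colon\X\to\bP(\g^*)$, with $\mu^*\cO(1)=L$. In local coordinates $x$
on $X$ and dual coordinates $g$ on the fibers, the contact form
$\theta\in H^0(\Omega_\X\otimes L)$ is $\langle g,dx\rangle$. Its kernel
$\cD$ carries the nondegenerate $L$-valued form $\omega=d\theta$, given by
\begin{equation}
\label{omega}
\omega\bigl((x_1,g_1),(x_2,g_2)\bigr)=
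\langle g_1,x_2\rangle-\langle g_2,x_1\rangle .
\end{equation}

By an {\em isotropic curve\/} we mean a morphism
$\gamma\colon\bP^1\to\X$ such that $f=\rho\circ\gamma$ is an immersion and
$\gamma^*\theta=0$. Its {\em type\/} is $(d,\delta)$, where $d$ is the
degree of $f$ and $\delta=\deg\gamma^*L$. To give $\gamma$ is to give $f$
together with a line subbundle $\cO(-\delta)\subset N_f^*$. Let
$\tau\subset\gamma^*\cD$ be the tangent line bundle of the curve, and set
\[
\cS_\gamma=\tau^\perp/\tau\subset N_\gamma,
\]
the orthogonal being taken with respect to $\omega$. Since
$\cS_\gamma\cong\cS_\gamma^*(\delta)$, the degrees of $\cS_\gamma$ are
symmetric about $\delta/2$.

Let $A_\gamma\subset H^0(N_\gamma)$ be the space of first order
deformations of $\gamma$ as an isotropic curve. After lifting $\gamma$ and
a normal field $v$ locally to $T^*X$, the condition $v\in A_\gamma$ reads
\[
\frac{d}{dz}\,\theta(v)=d\theta(\gamma',v).
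\]
It follows that $H^0(\cS_\gamma)=\{v\in A_\gamma\mid\theta(v)=0\}$. It
also follows that if $v\in A_\gamma$ vanishes at a point, then the section
$\theta(v)$ of $\cO(\delta)$ vanishes there to order two. Hence
\begin{equation}
\label{half}
v\in A_\gamma\text{ vanishes at more than $\delta/2$ points}
\quad\Longrightarrow\quad v\in H^0(\cS_\gamma).
\end{equation}
Finally, the deformations which leave $f$ unchanged are those of the line
subbundle, so
\begin{equation}
\label{dimA}
\dim A_\gamma\lequ h^0(N_f)+\dim\Hom(N_f,\cO(\delta))-1.
\end{equation}

\subsection{Main result for isotropic curves}
A family $(\gamma_t)_{t\in T}$ of isotropic curves over an irreducible
variety $T$ is {\em large\/} if the maps $\rho\circ\gamma_t$ and their
reparametrizations are dense in a large subset of $\Mor_d$. We let
$W_t\subset A_{\gamma_t}$ denote the image of the tangent space of $T$ at
$t$.

\begin{thm}
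\label{thm:rigid}
For every sufficiently small $\eta>0$, depending only on $X$, the
following holds. Let $(\gamma_t)$ be a large family of isotropic curves of
type $(d,\delta)$, with $\nu\gequ\eta^{-2}$ and $\delta\lequ(1+\eta)\nu$.
If $t$ is general, then no nonzero element of $W_t$ vanishes at
$\lceil(1-\eta)\nu\rceil$ general points of $\bP^1$.
\end{thm}

\begin{proof}
We begin with a slope bound for a general member $\gamma$. Put
$\lambda=(n-1)\nu/n$. The relative tangent bundle of $\rho$ pulls back to
$(f^*\Omega_X)(\delta)/\cO$, of rank $n-1$ and degree $n(\delta-\lambda)$.
By Proposition \ref{prop:gm} its degrees are at least $\delta-\lambda-2n$,
and so they are at most $2(\delta-\lambda)+2n^2$. The degrees of $f^*T_X$
are at most $\lambda+2n$. Since $2/n\lequ(n-1)/n$, we find for small
$\eta$ that
\begin{equation}
\label{slope}
\text{every nonzero subsheaf of $\gamma^*T_\X$ has slope at most }
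\Bigl(1-\frac{1}{2n}\Bigr)\nu .
\end{equation}
Note also that $\delta>0$, because $\cO(\delta)$ is a quotient of
$f^*T_X$. We now suppose that the conclusion fails.

\medskip
{\em Step 1: a variety swept out by the curves.} Replace $T$ by a smooth
dense open subset of its image in the space of unparametrized curves, so
that $W_t$ is its tangent space. Let $U_j$ parametrize the curves of $T$
with $j$ marked points. For general $u=(t,z_1,\dots,z_j)\in U_j$, the
fiber of the evaluation map $U_j\to\X^j$ is smooth at $u$, with tangent
space $W_t(-z_1-\dots-z_j)$. Let $F(u)$ be the component of this fiber
through $u$, and let $Y_j(u)\subset\X$ be the closure of the union of its
curves. Then $Y_j(u)$ is irreducible, and its dimension $k_j$ is one more
than the rank of the sheaf generated by $W_t(-z_1-\dots-z_j)$.

The sequence $k_j$ is nonincreasing, and by assumption
$2\lequ k_j\lequ 2n-1$ for $j\lequ\lceil(1-\eta)\nu\rceil$. We may
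therefore fix $j\gequ(1-\eta)\nu-2n$ with $k_j=k_{j+1}\gequ2$. We have
\begin{equation}
\label{jbound}
j\gequ(1-2\eta)\nu\qquad\text{and}\qquad\delta-j\lequ3\eta\nu .
\end{equation}
The variety $Y_{j+1}(t,z_1,\dots,z_{j+1})$ is contained in, and hence
equal to, the variety $Y_j$ attached to any $j$ of the points. Exchanging
the points one at a time, we see that $Y_j(t,z_1,\dots,z_j)=Y(t)$ does not
depend on the general points $z_i$.

Let $T_Y$ be a component of a general fiber of the rational map
$t\mapsto Y(t)$ to the Hilbert scheme, and let $Y$ be the corresponding
variety. As $Y_j$ is generically constant along $F(u)$, the curves of
$F(u)$ belong to the closure of $T_Y$ when $t\in T_Y$ and the $z_i$ are
general. Thus a general curve of $T_Y$ can be moved within $T_Y$ so as to
sweep out $Y$, while $j$ general points on it stay fixed. Since
$j>\delta/2$, it follows from (\ref{half}) that $\theta$ vanishes on the
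smooth locus of $Y$.

Let $V$ be a smooth projective variety of dimension $k\gequ1$ with a
dominant rational map from $Y$, and let $h\colon\bP^1\to V$ be induced by
a general curve of $T_Y$. The deformations of $h$ through $j$ of its
general points sweep out $V$. So $h$ is nonconstant, $V$ is rationally
connected, and the normal sheaf of $h$ is generically generated by
sections vanishing at $j$ general points. This gives
\begin{equation}
\label{antican}
-K_V\cdot h\gequ(k-1)j+2 .
\end{equation}

\medskip
{\em Step 2: rational functions on $Y$.} Suppose that a nonconstant
rational function on $Y$ has degree $a$ on the general curve of $T_Y$. We
claim that
\begin{equation}
\label{pencil}
a\gequ\frac{\nu}{5n}.
\end{equation}
Let $V$ be a resolution of $Y$ on which the function is a morphism to
$\bP^1$, so that $k=\dim V\gequ2$. By (\ref{antican}), the kernel of the
nonzero map $h^*T_V\to\cO(2a)$ has rank $k-1$ and slope at least $j-2a$.
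It injects into $\gamma^*T_\X$. The claim now follows from (\ref{slope})
and (\ref{jbound}).

\medskip
{\em Step 3: the moment image has bounded degree.} Let $Y'=\mu(Y)$ have
dimension $k$ and degree $\Delta$. We have $k\gequ1$ since $\delta>0$. We
show that $\Delta\lequ10n+2$. If $k=1$, then $Y'$ is a rational curve
which our curves cover with degree $\delta/\Delta$, and (\ref{pencil})
gives the bound.

Assume that $k\gequ2$. Let $V$ be a resolution of $Y'$, and write $L$ also
for the pullback of $\cO(1)$ to $V$. General hyperplanes cut out smooth
irreducible varieties $V=V_k\supset\dots\supset V_2\supset V_1$. We have
$H^1(\cO_V)=0$ because $V$ is rationally connected. The Kawamata-Viehweg
vanishing theorem then shows that $H^1(\cO_{V_i})=0$ for $i\gequ2$, and
that the restriction maps
\[
H^0(V_i,K_{V_i}+(i-1)L)\longrightarrow H^0(V_{i-1},K_{V_{i-1}}+(i-2)L)
\]
are surjective for $i\gequ2$. We distinguish three cases according to the
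genus of $V_1$.

If the genus is at least two, then $K_V+(k-1)L$ has two independent
sections. By (\ref{antican}) and (\ref{jbound}), their ratio has degree at
most $(k-1)(\delta-j)\lequ6n\eta\nu$ on our curves. For small $\eta$ this
contradicts (\ref{pencil}).

If the genus is one, then on the surface $S=V_2$ there is an effective
divisor $\Gamma\sim K_S+L$, and $L\cdot\Gamma=0$. Successively contract
the $(-1)$-curves on which $L$ has degree zero; this preserves both
properties. If $\Gamma$ were still nonzero, the Hodge index theorem would
give $\Gamma^2<0$, and a component of $\Gamma$ meeting $\Gamma$ negatively
would be another such $(-1)$-curve. Hence $-K_S\sim L$ is nef and big, and
$\Delta=K_S^2\lequ9$.

If the genus is zero, then the vanishing of the groups $H^1(\cO_{V_i})$
gives $h^0(V,L)=\Delta+k$. So $|L|$ maps $V$ birationally onto a variety
of minimal degree. By the theorem of del Pezzo and Bertini \cite{EH}, such
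a variety of degree $\Delta>4$ is a rational normal scroll, possibly a
cone. It is then the birational image of a projective bundle over $\bP^1$
with canonical class $-kL+(\Delta-2)\Phi$, where $\Phi$ is a fiber.
Applying (\ref{antican}) to this bundle, we obtain
\[
(\Delta-2)\,\Phi\cdot h\lequ\delta+(k-1)(\delta-j)\lequ2\nu,
\]
and (\ref{pencil}) yields $\Delta\lequ10n+2$.

\medskip
{\em Step 4: the contradiction.} Let $Y''$ be an irreducible component of
$\mu^{-1}(Y')$ containing $Y$, and choose a component $\Sigma$ of
$Y\times_{Y'}Y''$ which dominates both factors. The two pullbacks of
$\theta$ to $\Sigma$ agree. This is the familiar isotropy of the Steinberg
variety \cite{CG}, and may be seen as follows. The group $G$ has finitely
many orbits on $X\times X$. Hence a tangent vector at a general point of
$\Sigma$ projects to a vector of the form $(\alpha\cdot x_1,\alpha\cdot
x_2)$ with $\alpha\in\g$. Both pullbacks take the value
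$\langle g,\alpha\rangle$ on it, where $g\in\g^*$ spans the common image
under $\mu$.

Since $\theta$ vanishes on $Y$, it vanishes on $Y''$, and therefore
$\rho(Y'')\neq X$. By Step 3, the set $Y'$ is cut out by forms of degree
at most $10n+2$. B\'ezout's theorem then bounds the degrees of $Y''$ and
of $\rho(Y'')$. We conclude that there is an integer $b$, depending only
on $X$, such that the general curve $f=\rho\circ\gamma_t$ lies on some
divisor in $|\cO_X(b)|$.

Set $s=\dim|\cO_X(b)|+2$. The $s$-tuples of points lying on such a divisor
have codimension at least two in $X^s$. For small $\eta$, evaluation at
$s$ distinct points of $\bP^1$ is smooth at $f$, by Proposition
\ref{prop:gm}. Hence our maps have codimension at least two in $\Mor_d$,
contrary to the assumption that the family is large.
\end{proof}

When $N_f$ is nearly balanced, the theorem controls all isotropic
deformations, and not only those tangent to the family.

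\begin{cor}
\label{cor:S}
In the situation of Theorem \ref{thm:rigid}, let $\gamma$ be a general
member. Assume that $\delta\lequ(1+\eta^2)\nu$ and that the degrees of
$N_f$ are at least $(1-\eta^2)\nu$. Then

{\em (a)} no nonzero element of $A_\gamma$ vanishes at more than
$(1-\eta/2)\nu$ points;

{\em (b)} the degrees of $\cS_\gamma$ are at least $\eta\nu/3$.
\end{cor}

\begin{proof}
Let $e=\dim\Hom(N_f,\cO(\delta))$, so that
$e\lequ(n-1)(2\eta^2\nu+1)\lequ3n\eta^2\nu$. As the family is large,
$\dim W_t\gequ h^0(N_f)-1$. By (\ref{dimA}), $W_t$ has codimension at most
$e$ in $A_\gamma$. Theorem \ref{thm:rigid} therefore gives
$h^0(\cS_\gamma(-j))\lequ e$ for $j=\lceil(1-\eta)\nu\rceil$. Hence the
degrees of $\cS_\gamma$ are at most $j+e-1\lequ(1-\eta/2)\nu$. Together
with (\ref{half}), this proves (a). Part (b) follows from the symmetry of
the degrees about $\delta/2$, because $\delta\gequ(1-\eta^2)\nu$.
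\end{proof}

\section{The Galois group}
\label{sec:galois}

\subsection{Preliminaries}
Let $Z_1,\dots,Z_r$ be irreducible normal closed subvarieties of $X$, of
codimensions $c_i\gequ2$. Schubert varieties are normal \cite{RR}, so they
are allowed. Suppose that
\begin{equation}
\label{count}
m(n-1)+\sum_{i=1}^r(c_i-1)=\kappa d+n-3 .
\end{equation}
This implies that $\nu-r\lequ m\lequ\nu+1$. Denote the marked points of a
stable map in $\ov{M}_{0,m+r}(X,d)$ by $z_1,\dots,z_m,y_1,\dots,y_r$, and
set
\[
I=\{\,(f,z,y,\sigma)\in\ov{M}_{0,m+r}(X,d)\times G^r\mid
f(y_i)\in\sigma_iZ_i\text{ for all }i\,\}.
\]
This is a fiber bundle over $\ov{M}_{0,m+r}(X,d)$, whose fiber is a
product of $P$-bundles over the $Z_i$. Thus $I$ is irreducible and normal,
and it is smooth where each $f(y_i)$ is a smooth point of $\sigma_iZ_i$.
The map
\[
\pi\colon I\longrightarrow B=X^m\times G^r,\qquad
(f,z,y,\sigma)\mapsto(f(z_1),\dots,f(z_m),\sigma),
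\]
is proper, and $\dim I=\dim B$ by (\ref{count}). A general fiber consists
of $N$ reduced points with smooth domain, where $N$ is the Gromov-Witten
invariant of $m$ point classes and the classes $[Z_i]$ in degree $d$
\cite[\S 7]{FP}. The {\em Galois group\/} of the problem is the monodromy
group of $\pi$, a subgroup of $S_N$.

Consider a smooth point of $I$ with smooth domain, and let $\Lambda_i$ be
the tangent space to $\sigma_iZ_i$ at $f(y_i)$. A tangent vector to $I$
consists of a deformation of $(f,z,y)$ and elements $\alpha_i\in\g$, such
that the velocity of $f(y_i)$ is congruent to $\alpha_i\cdot f(y_i)$
modulo $\Lambda_i$. Proposition \ref{prop:res} identifies the covectors on
$B$ which annihilate the image of $d\pi$ with the forms $\xi$ as in (ii),
with poles at the marked points, whose residue at each $y_i$ annihilates
$\Lambda_i$. We call these the {\em critical forms}. The component of the
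covector on the $i$th factor $X$ is the residue at $z_i$. Its component on
the $i$th factor $G$ vanishes exactly when the residue at $y_i$ does.

Suppose further that $f$ is an immersion and that
$f'(y_i)\notin\Lambda_i$ for all $i$. Let $E\subset N_f$ be the subsheaf
of sections which vanish at each $z_i$ and lie in the image of $\Lambda_i$
at each $y_i$. Then $\chi(E)=0$ and
\[
\Ker(d\pi)=H^0(E),\qquad\{\text{critical forms}\}=\Hom(E,K)=H^1(E)^*.
\]
Observe that $E(\sum z_i)$ does not depend on the points $z_i$. A nonzero
form $\xi$ with $\langle\xi,df\rangle=0$ spans a line subbundle of
$N_f^*$, and so defines an isotropic curve $\gamma_\xi$. If $\xi$ has $s$
poles, then $\gamma_\xi$ has $\delta\lequ s-2$.

\subsection{Main result for $G/P$}

\begin{thm}
\label{thm:main}
Let $X=G/P$ have Picard number one and dimension $n\gequ3$. There is a
constant $\varepsilon>0$, depending only on $X$, with the following
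property. Let $Z_1,\dots,Z_r\subset X$ be irreducible normal subvarieties
of codimension at least two, and suppose that {\em(\ref{count})} holds and
that $r+1\lequ\varepsilon d$. Then the number $N$ of rational curves of
degree $d$ which pass through $m$ general points and meet general
translates of the $Z_i$ is positive, and the Galois group of this problem
is $S_N$.
\end{thm}

\begin{proof}
Fix a small $\eta$ as in Theorem \ref{thm:rigid} and Corollary
\ref{cor:S}, and set $\varepsilon=\eta^2\kappa/(6n-6)$. The hypothesis
then gives
\begin{equation}
\label{small}
r+3\lequ\eta^2\nu/2 .
\end{equation}

Suppose that $\pi$ is not dominant. By generic smoothness, the critical
forms at a general point of $I$ correspond to the conormal vectors of
$\pi(I)$. The curves $\gamma_\xi$ attached to general critical forms make
up a large family, with $\delta\lequ m+r-2\lequ(1+\eta)\nu$. Since
$E(\sum z_i)$ is independent of the $z_i$, these are general points on a
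general member of the family. Now move along the fiber of $\pi$, which has
positive dimension, keeping the conormal vector fixed. The curve moves,
while the $m\gequ(1-\eta)\nu$ points $\gamma_\xi(z_i)$ stay fixed. This
contradicts Theorem \ref{thm:rigid}. Hence $N>0$.

Call a prime divisor $R\subset I$ {\em ramified\/} if $\pi(R)$ is a
divisor and $\pi$ is not \'etale at the general point of $R$. The variety
$B$ is smooth and simply connected. So the Galois group is generated by
the conjugates of the local monodromies around prime divisors
$D\subset B$, and since $\pi$ is proper, these are determined by the
ramified divisors over $D$. Propositions \ref{prop:interior} and
\ref{prop:boundary} below show that each local monodromy is the identity
or a transposition. The group is transitive because $I$ is irreducible,
and a transitive subgroup of $S_N$ generated by transpositions is all of
$S_N$.
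\end{proof}

We keep the assumption (\ref{small}) in the next two subsections. If $R$
is a ramified divisor and $D=\pi(R)$, then $R\to D$ is \'etale at a
general point of $R$. At such a point, the conormal line of $D$ is the
annihilator of $d\pi(TR)$, and also of $d\pi(TI)$. The kernel of $d\pi$ is
a line transverse to $R$.

\subsection{Irreducible curves}

\begin{prop}
\label{prop:interior}
Let $D\subset B$ be a prime divisor. Over a general point of $D$ there is
at most one ramification point of $\pi$ with smooth domain, and its
ramification index is two.
\end{prop}

\begin{proof}
Let $R$ be a ramified divisor over $D$ whose general point has smooth
domain. It is stable under the connected group $G$, so its maps are dense
in a large subset of $\Mor_d$, and Proposition \ref{prop:gm} applies. On
the open set where $f^*T_X$ is ample, each of the following conditions has
codimension at least two in $I$: that $f$ is not an immersion; that
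$f(y_i)$ is singular on $\sigma_iZ_i$; that $f'(y_i)\in\Lambda_i$; and
that $f(y_i)\in\sigma_kZ_k$ for some $k\neq i$. So none of them holds at a
general point of $R$. There we have $h^0(E)=h^1(E)=1$, and thus
\[
E\cong\cO\oplus\cO(-1)^{\oplus(n-3)}\oplus\cO(-2).
\]
The critical form $\xi\colon E\to K$ is surjective, so it has nonzero
residues at the $z_i$ and no zeros away from the $y_i$. The degrees of
$N_f$ are at least $m-2$, and $\gamma=\gamma_\xi$ satisfies
$m-2\lequ\delta\lequ m+r-2$. By (\ref{small}) and Corollary
\ref{cor:S}(a),
\begin{equation}
\label{rigid}
\text{no nonzero element of $A_\gamma$ vanishes at $m-1$ points.}
\end{equation}

We first show that $\xi$ has a pole at every $y_i$. If not, then $D$ is a
union of fibers of the projection which forgets $\sigma_i$. Let
$E^+\supset E$ be the sheaf obtained by dropping the condition at $y_i$.
We have $\chi(E^+)=c_i-1$ and $h^1(E^+)\gequ1$, so $h^0(E^+)\gequ2$. Each
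section of $E^+$ comes from a tangent vector to $I$ whose image in $B$
moves only $\sigma_i$. As $R$ is a divisor, some nonzero section comes
from such a vector which is tangent to $R$. The conormal line of $D$ does
not change in this direction, so neither do the points $\gamma(z_k)$. This
contradicts (\ref{rigid}). Therefore $\xi$ is a nowhere vanishing section
of $f^*\Omega_X\otimes K(\sum z_i+\sum y_i)$.

In suitable analytic coordinates near a general point of $R$, the map
$\pi$ is $(u,w)\mapsto(b,w)$ with $b=u^e$. If $e\gequ3$, then both $b$ and
$\pi^*db=eu^{e-1}du$ vanish modulo $u^2$. So $\xi$ extends to first order
along $\partial/\partial u$, with unchanged residues at the $z_i$. Since
$\partial/\partial u$ is a nonzero element of $H^0(E)$, this again
contradicts (\ref{rigid}). Hence $e=2$.

It remains to prove uniqueness. Consider the isotropic curves attached to
general points of the finitely many such divisors $R$ over $D$. By
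(\ref{rigid}), only finitely many of them pass through any $m-1$ distinct
points of $\X$. The condition $h^0(E)\neq0$ and the curve $\gamma$ are
independent of the $z_i$. Therefore, at a general point of $R$, the point
$z_m$ is general on $\bP^1$ when the other data are fixed. It follows that
$\gamma$ is the only one of our curves which passes through all of
$\gamma(z_1),\dots,\gamma(z_m)$. But these $m$ points are determined by
the conormal line of $D$. Thus two ramification points over a general
point of $D$ have the same $f$, $\gamma$, and $z_i$, up to
reparametrization.

Let $y_i$ and $\wt{y}_i$ be their remaining marked points, and let $\xi$
and $\wt{\xi}$ be the critical forms given by one conormal vector. The
difference $\xi-\wt{\xi}$ is a meromorphic section of
$\cO(-\delta)\otimes K$ with at most $2r$ simple poles. It vanishes
because $\delta>2r$. Comparing poles, we find that each $y_i$ equals some
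$\wt{y}_k$. Then $f(y_i)\in\sigma_kZ_k$, which forces $k=i$.
\end{proof}

\subsection{Reducible curves}

\begin{prop}
\label{prop:boundary}
No boundary divisor of $I$ is ramified.
\end{prop}

\begin{proof}
Suppose that the boundary divisor $R$ is ramified. Its general point is a
map $f_1\cup f_2$ from a curve $C_1\cup C_2$, where $f_1$ is a general map
of degree $d_1\gequ d/2$. Let $p\in X$ be the image of the node, and let
$t_1\in T_pX$ be a tangent vector to $f_1$ there. The direction of $t_1$
is general, independently of the data on $C_2$. Define $E_1\subset
N_{f_1}$ in the same way as $E$, using the marked points on $C_1$.

We will use the following observation twice. Suppose that a subsheaf
$E'\subset N_{f_1}$ is defined by vanishing at $m_1$ points and by linear
conditions at no more than $r$ further points, and that its degrees lie
between $-2$ and $0$. Put $\nu_1=\nu(d_1)$. Comparing degrees gives
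$\nu_1-r-1\lequ m_1\lequ\nu_1+2$. So the degrees of $N_{f_1}$ are at least
$\nu_1-r-3$, and a nonzero form $\xi_1$ with at most $m_1+r+1$ poles
defines an isotropic curve $\gamma$ with $\delta\lequ\nu_1+r+1$. As the
point of $R$ varies, these curves form a large family. By (\ref{small})
and Corollary \ref{cor:S}(b),
\begin{equation}
\label{gg}
\cS_\gamma(-r-1)\text{ is globally generated.}
\end{equation}
Moreover, $\xi_1$ extends along any isotropic deformation of $\gamma$,
since it is a section of a line bundle on $\bP^1$. If the deformation
vanishes at a marked point, the residue of $\xi_1$ there changes only by a
scalar.

\medskip
{\em Case 1: $f_2$ is nonconstant.} Let $t_2\neq0$ be its tangent vector
at the node; it is not proportional to $t_1$. The divisor $R$ is a fiber
product over $X$ of two spaces of pointed maps, each smooth over $X$ near
the points in question. So Proposition \ref{prop:res} identifies the
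annihilator of $d\pi(TR)$ with the pairs $(\xi_1,\xi_2)$ of forms on $C_1$
and $C_2$ which satisfy the conditions for a critical form, except that
they may have simple poles at the node with opposite residues. These pairs
form a line bundle over a dense open subset of $R$. In particular
$h^1(E_1)\lequ1$. Also $H^0(E_1(-1))=0$, because a section of $E_1$
vanishing at the node is a tangent vector to $R$ killed by $d\pi$. Thus
the degrees of $E_1$ lie between $-2$ and $0$, and (\ref{gg}) holds for
$\gamma=\gamma_{\xi_1}$ if $\xi_1\neq0$.

Choose coordinates on $X$ centered at $p$, and coordinates $a$ and $b$ on
$C_1$ and $C_2$ centered at the node, with $f_1'(0)=t_1$ and
$f_2'(0)=t_2$. Write
\[
\xi_1=g_1(a)\,\frac{da}{a},\qquad\xi_2=-g_2(b)\,\frac{db}{b},\qquad
g_1(0)=g_2(0)=H .
\]
The kernel of $d\pi$ is spanned by a first order deformation which smooths
the node to $ab=s$. Near the node the deformed map is
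$f_1(a)+f_2(b)+s(w+O(a)+O(b))$ for some vector $w$. Its velocities along
the two components are therefore
\[
v_1=\frac{t_2}{a}+w+O(a)\qquad\text{and}\qquad
v_2=\frac{t_1}{b}+w+O(b).
\]
Each $v_k$ is defined on all of $C_k$ modulo tangent fields, so
$\langle\xi_k,v_k\rangle$ is a meromorphic one-form on $C_k$. It has no
poles at the marked points, since the deformation is killed by $d\pi$.
Hence its residue at the node vanishes. Comparing the two residues, we
obtain the identity
\begin{equation}
\label{node}
\langle g_1'(0),t_2\rangle=\langle g_2'(0),t_1\rangle
\end{equation}
on a dense open subset of $R$. We show that this is impossible.

Suppose that $H\neq0$. The lifts of the two branches to $\X$ meet at
$(p,[H])$, with tangent vectors $\tau_1,\tau_2\in\cD$, and by
(\ref{omega}) the identity (\ref{node}) says that
$\omega(\tau_1,\tau_2)=0$. Take a section of $\cS_\gamma$ which vanishes
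at the node and at the points $y_i$ on $C_1$. It gives a tangent vector to
$R$ and a deformation of $(\xi_1,\xi_2)$ in which $f_2$, $\xi_2$, $H$, and
$\sigma$ are constant. By (\ref{gg}), the resulting variation of $\tau_1$
can be any element of $\tau_1^\perp/\C\tau_1$. Differentiating
(\ref{node}), we find that $\tau_2$ is orthogonal to $\tau_1^\perp$. So
$\tau_2$ is proportional to $\tau_1$, and $t_2$ to $t_1$, a contradiction.

Suppose that $H=0$. Then $(\xi_1,0)$ and $(0,\xi_2)$ both annihilate
$d\pi(TR)$, so exactly one of the forms, say $\xi_k$, is nonzero. This
form does not depend on the position of the node, which is a general point
of $C_k$. Hence $g_k'(0)\neq0$. If $k=2$, then (\ref{node}) contradicts
the generality of $t_1$. If $k=1$, then $\gamma$ takes the value
$(p,[g_1'(0)])$ at the node, and (\ref{node}) says that this covector
annihilates $t_2$. Choose $g\in T_p^*X$ with $\langle g,t_1\rangle=0$ and
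$\langle g,t_2\rangle\neq0$. The vertical vector $(0,g)$ is orthogonal to
the tangent line of $\gamma$. By (\ref{gg}), it is the value at the node
of a section of $\cS_\gamma$ vanishing at the points $y_i$ on $C_1$. The
corresponding deformation fixes $p$, $f_2$, and $\sigma$, and it violates
(\ref{node}).

\medskip
{\em Case 2: $f_2$ is constant.} As $R\to\pi(R)$ is generically finite,
$C_2$ carries exactly two marked points. Near a general point of $R$ we
may regard $I$ as a space of maps from $\bP^1$ on which these two points
are allowed to coincide. Let $\Lambda'$ and $\Lambda''$ be the tangent
spaces at $p$ of the two conditions, with the zero space for a point
condition. A covector annihilating $d\pi(TR)$ is given by elements
$H'\in(\Lambda')^\perp$ and $H''\in(\Lambda'')^\perp$, together with a
form $\xi_1$ which has residue $H'+H''$ at the double point and satisfies
the conditions for a critical form elsewhere. As $R$ is ramified, this
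covector also annihilates the motion of one of the two points alone. Hence
\begin{equation}
\label{ghost}
\langle H',t_1\rangle=0
\end{equation}
on a dense open subset of $R$.

If $\Lambda'+\Lambda''\neq T_pX$, we may take $H'=-H''\neq0$ and
$\xi_1=0$, and (\ref{ghost}) contradicts the generality of $t_1$. So
assume that $\Lambda'+\Lambda''=T_pX$; in particular neither condition is
a point. Both $H'$ and $H''$ are nonzero. Indeed, if one of them vanished,
we could move the corresponding marked point and its condition freely, and
obtain a nonzero critical form at a general point of $I$, whereas $\pi$ is
dominant. Thus $H'$ is not proportional to $H=H'+H''$, and $H\neq0$.

Define $E'\subset E_1$ by imposing the subspace $\Lambda'\cap\Lambda''$ at
the double point. Then $h^0(E')=0$ and $h^1(E')=1$, so (\ref{gg}) holds
for $\gamma=\gamma_{\xi_1}$. Sections of $\cS_\gamma$ vanishing at all the
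$y_i$ give deformations within $R$ which fix $p$, $\sigma$, $H'$, and
$H''$. They move the tangent vector $\tau_1$ of $\gamma$ at the double
point arbitrarily within $\tau_1^\perp/\C\tau_1$. By (\ref{omega}),
$\tau_1^\perp$ projects onto $\Ker(H)\subset T_pX$. Differentiating
(\ref{ghost}), we conclude that $H'$ vanishes on $\Ker(H)$, a
contradiction.
\end{proof}

\subsection{Consequences and examples}
\label{sec:examples}

For every $d$, equation (\ref{count}) can be solved with $r\lequ1$ and
with $Z_1$ a Schubert variety. So Theorem \ref{thm:main} applies in all
sufficiently large degrees.

\begin{exa}
The Grassmannian $G(3,7)$ has $n=12$ and $\kappa=7$. For all large
$d\equiv5\pmod{11}$, monodromy induces every permutation of the rational
curves of degree $d$ through $(7d+9)/11$ general points.
\end{exa}

If $G$ is split over $\Q$ and the $Z_i$ are Schubert varieties, then $\pi$
is defined over $\Q$ and $B$ is a rational variety. Hilbert's
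irreducibility theorem gives the following.

\begin{cor}
In the situation of Theorem \ref{thm:main}, assume that the $Z_i$ are
Schubert varieties. For a Zariski dense set of points of $B(\Q)$, the
field generated by the $N$ solutions has Galois group $S_N$ over $\Q$.
\end{cor}

The last two examples show that neither the condition on the Picard number
nor the bound on $r$ can simply be omitted.

\begin{exa}
Let $X=\bP^2\times\bP^1$, let $a\gequ3$ be odd, and put $b=(3a-1)/2$.
Consider the curves of bidegree $(a,b)$ which pass through $3a-1$ general
points and meet $\ell\times\{q\}$, for a general line $\ell$ and a general
point $q$. The projection of such a curve is one of the rational plane
curves of degree $a$ through $3a-1$ points, and there is more than one of
these. Each of its $a$ points on $\ell$ gives one solution, since a
rational function of degree $b$ is determined by $2b+1$ general values.
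The Galois group therefore preserves a partition into blocks of size $a$,
however large $a$ is.
\end{exa}

\begin{exa}
Consider the conics in $\bP^6$ which meet four general conics and a
general smooth quadric of codimension two. There are $16$ planes meeting
the four conics. Each of them meets the quadric in two points, and so
contains two solutions. The span of a solution thus divides the $32$
solutions into pairs, and the Galois group is imprimitive.
\end{exa}

\end{document}
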